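\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}

{\bf CROSSING OF THE $w=-1$ BARRIER IN VISCOUS $f(R)$ GRAVITY:\\
A CRITERION VALID FOR ALL INITIAL DATA}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A bulk viscous fluid with $p=w\rho$ is studied in $f(R)$ gravity, for a
wide class of convex functions $f$ and viscosity laws $\zeta(H)$. The
universe is spatially flat and may have shear. We construct a quantity
that decreases along every solution, and deduce that the Hubble parameter
always tends to zero, to a de Sitter value, or to infinity. For
$-1<w\le 0$, all solutions are driven into the phantom region and on to a
rip if and only if one explicit function of $H$ is positive. For
$f\propto R^\alpha$ and $\zeta\propto H^s$ the final behaviour is
classified for all $\alpha>1$ and $s>-1$. The particular Big Rip solution
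known for $s=2\alpha-1$ [I. Brevik, {\it Int. J. Mod. Phys. D} {\bf 15},
767 (2006)] turns out to be a global attractor, but this value of $s$ is
not needed for a Big Rip. An $R^2$ term added to Einstein's action
excludes finite-time singularities exactly when $s\le 2$.
\end{abstract}

\section{Introduction}

Since the discovery of the accelerated expansion \cite{riess,perlmutter},
much attention has been given to the parameter $w$ in the equation of state
\begin{equation}
p=w\rho\equiv(\gamma-1)\rho . \label{eos}
\end{equation}
The value $w=-1$ separates quintessence ($-1<w<-1/3$) from phantom matter
($w<-1$), whose density grows as the universe expands. The growth may end
in a Big Rip \cite{caldwell}, where the density and the scale factor
diverge at a finite time. This is type I in the scheme of
Ref.~\cite{not}; in a type III singularity the density and the pressure
diverge at a finite scale factor. If the divergence takes an infinite
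time, one speaks of a Little Rip \cite{frampton,little}. We shall use the
word {\it rip} whenever the Hubble parameter $H$ tends to infinity.

A bulk viscosity $\zeta$ lowers the pressure, and can make a quintessence
fluid behave as a phantom one. In Einstein's gravity this was shown by
Brevik and Gorbunova \cite{bg}, for $\zeta$ proportional to the scalar
expansion $\theta$. Other viscosity laws are treated in \cite{myrzakul},
and a review is given in \cite{review}. Our starting point is Brevik's
extension \cite{brevik06} to the action
\begin{equation}
S=\frac{1}{2\kappa}\int d^4x\,\sqrt{-g}\,f(R)+S_m,\qquad \kappa=8\pi G,
\label{action}
\end{equation}
with $f=f_0R^\alpha$. He found that for $\zeta=\tau\theta^{2\alpha-1}$
there is a solution
\begin{equation}
H=\frac{H_0}{1-BH_0t}, \label{ansatz}
\end{equation}
where $B$ obeys an algebraic equation; a positive root means a Big Rip.
The construction was later carried over to two fluids \cite{twofluid} and
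to a brane \cite{brane}. Viscous fluids in more general theories have been
examined by inserting a prescribed singular $H(t)$ into the field
equations \cite{gs,msz}.

These results concern special solutions. The initial data in the isotropic
case have three free parameters, of which (\ref{ansatz}) retains one. Along
(\ref{ansatz}) the ratio of effective pressure to density is moreover
constant, so that the barrier is not crossed at any instant. Finally, the
method ties the power in $\zeta$ to the power in $f$. The extension to a
general $f(R)$ was raised, and left open, in Ref.~\cite{brevik12}.

We therefore ask: for which $f$ and $\zeta$ is the fluid carried through
the barrier and into a rip, {\it whatever its initial state}? For
$0<\gamma\le1$, and under the assumptions listed in Sec.~2, the answer is
that this happens if and only if
\begin{equation}
\Delta(H)\equiv\frac{3\kappa}{\gamma}H\zeta(H)+3H^2f_R(12H^2)
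-\frac12f(12H^2) \label{Delta}
\end{equation}
is positive for all $H>0$. Here $f_R=df/dR$. The proof is given in Sec.~3.
In Secs.~4 and 5 we determine the type and the rate of the rip when $f$
and $\zeta$ contain arbitrary, unrelated, powers.

Some related work should be mentioned. Without viscosity, the phase space
of $R^\alpha$ gravity was studied in \cite{carloni}, and with shear in
\cite{leach}; our scaled variables in Sec.~4 are of the same kind as
theirs. Stable phantom solutions of pure $f(R)$ gravity are discussed in
\cite{ivanov}. Monotone functions have given global results for
non-viscous $f(R)$ cosmology, in the Einstein frame \cite{miritzis} and for
quadratic $f$ in both frames \cite{acu,alm}. A viscous fluid calls for a
different function, since its density need not decrease. For a recent
comparison of viscous $f(R)$ cosmology with data, see \cite{fazzari}.

\section{The basic formalism}

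\subsection{Assumptions and field equations}

We take the Bianchi type I metric
\begin{equation}
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,dx_i^2,
\end{equation}
and put $a=(a_1a_2a_3)^{1/3}$, $H=\dot a/a=\theta/3$ and
$\Sigma=\sum_i(\dot a_i/a_i-H)^2$. The flat FRW universe is the case
$\Sigma=0$. The fluid is comoving, with effective pressure
$\tilde p=p-\Pi$, where $\Pi(H)=3H\zeta(H)$. Our assumptions are the
following.

\medskip\noindent
(A) The function $f$ is $C^1$ on an interval $(R_-,\infty)$ with
$-\infty\le R_-\le0$, on which $F\equiv f_R$ increases strictly from $0$
to $\infty$. For $R>0$, $f_{RR}$ is continuous and positive. Furthermore
$V\equiv RF-f\ge0$.

\medskip\noindent
(B) We have $\gamma>0$. The function $\Pi$ is $C^1$ for $H>0$, has a
positive derivative, and increases from $0$ to $\infty$. The slope
$d\ln\Pi/d\ln H$ stays bounded as $H\to0$.

\medskip\noindent
Assumption (A) holds for $f_0R^\alpha$ and for $R+f_0|R|^\alpha-2\Lambda$,
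when $f_0>0$, $\alpha>1$ and $\Lambda\ge0$. Convexity of $f$ is the usual
requirement of matter stability (cf.\ \cite{dolgov,brevik12}). Assumption
(B) admits any finite sum of terms $\tau\theta^s$ in $\zeta$, with
$\tau>0$ and $s>-1$.

It is convenient to introduce the density at which viscous heating
balances dilution,
\begin{equation}
\rho_e(H)=\Pi(H)/\gamma ,
\end{equation}
and its inverse function $H_e(\rho)$. The scalar curvature is
\begin{equation}
R=6\dot H+12H^2+\Sigma . \label{R}
\end{equation}
The field equations
$FR_{\mu\nu}-\frac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F
+g_{\mu\nu}\Box F=\kappa T_{\mu\nu}$ and energy conservation give
\begin{align}
3H(\dot F+HF)&=\kappa\rho+\tfrac12V+\tfrac12F\Sigma, \label{00}\\
\dot\rho&=3\gamma H(\rho_e-\rho), \label{cons}\\
\Sigma F^2a^6&={\rm const}, \label{shear}\\
\ddot F-H\dot F+2F\dot H+F\Sigma&=\frac{\kappa\dot\rho}{3H}. \label{ii}
\end{align}
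We regard $R$ and $V$ as functions of $F$, so that $dV/dF=R$. Then
(\ref{R})--(\ref{shear}) and $\dot a=aH$ form a first order system for
$(a,H,F,\rho)$, and (\ref{ii}) follows by differentiating (\ref{00}).

By a {\it solution} we mean one with arbitrary initial values
$H_0,F_0,\rho_0>0$, $\Sigma_0\ge0$ and $a_0=1$, continued to a maximal
interval $0\le t<t_s\le\infty$ on which $H,F,\rho$ are positive. Limits
refer to $t\to t_s$. A prime denotes $d/dN$, with $N=\ln a$. The letters
$C$ and $c$ stand for positive constants that may depend on the solution
and change from line to line.

The position of the fluid relative to the barrier is given by
$w_{\rm eff}=\tilde p/\rho$, where
\begin{equation}
1+w_{\rm eff}=\gamma\Big(1-\frac{\rho_e}{\rho}\Big)=-\frac{\rho'}{3\rho}.
\label{weff}
\end{equation}
From (\ref{00})--(\ref{shear}) we also see that
\begin{equation}
aF\ \text{ and }\ a^{3\gamma}\rho\ \text{ increase},\qquad
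\Sigma\le\Sigma_0a^{-4}. \label{mono}
\end{equation}

\subsection{A decreasing quantity}

Write $\bar R=12H^2$ and $\bar F=f_R(\bar R)$. With a fixed $\rho_1>0$,
define
\begin{equation}
L=6(\dot F-HF)+18\int_0^Hf_R(12h^2)\,dh
-2\kappa\int_{\rho_1}^{\rho}\frac{dr}{H_e(r)}. \label{L}
\end{equation}
Equation (\ref{ii}) gives
$\dot L=-18\dot H(F-\bar F)-6F\Sigma+2\kappa\dot\rho\,(1/H-1/H_e)$.
Eliminating $\dot H$ by (\ref{R}) and $\dot\rho$ by (\ref{cons}), we obtain
\begin{equation}
\dot L=-3(R-\bar R)(F-\bar F)-3\Sigma(F+\bar F)
-6\kappa\gamma(\rho-\rho_e)\Big(1-\frac{H}{H_e(\rho)}\Big). \label{Ldot}
\end{equation}
As $f_R$ and $\Pi$ are increasing, none of the three terms is positive.
Thus $L\le L_0$, and it follows from (\ref{L}) that
\begin{equation}
\dot F\le HF+C\quad\text{on any solution for which $\rho$ is bounded.}
\label{Fbound}
\end{equation}

The quantity $L$ can be split into parts resembling kinetic and potential
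energy. Let
\begin{align}
D&=f(\bar R)-f(R)-F(\bar R-R)=\int_{\bar R}^R[F-f_R(r)]\,dr, \label{D}\\
K&=\frac{D+F\Sigma}{H},\qquad
Q=2\kappa\int_{\rho_e(H)}^{\rho}\Big(\frac1H-\frac1{H_e(r)}\Big)dr .
\label{KQ}
\end{align}
Here $D$ is the Bregman distance of convex analysis. It vanishes at
$R=\bar R$ and increases as $R$ moves away to either side. Likewise $Q$ is
convex in $\rho$, with its minimum $0$ at $\rho=\rho_e$. By (\ref{00}),
\[
K=6(\dot F-HF)+\frac{f(\bar R)-2\kappa\rho}{H},
\]
so that $L-K-Q$ depends on $H$ and $\rho$ only. Its derivative with
respect to $\rho$ vanishes, and its derivative with respect to $H$ is
$[f(\bar R)-6H^2\bar F-2\kappa\rho_e]/H^2$. Hence
\begin{equation}
L=K+Q+W(H),\qquad K,Q\ge0,\qquad \frac{dW}{dH}=-\frac{2\Delta(H)}{H^2},
\label{split}
\end{equation}
with $\Delta$ given by (\ref{Delta}). Convexity gives
$(R-\bar R)(F-\bar F)\ge D$ and $(\rho-\rho_e)\,\partial Q/\partial\rho\ge Q$.
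Inserting these inequalities in (\ref{Ldot}) we get $L'\le-3K-3\gamma Q$,
and so
\begin{equation}
L'\le-m\,[L-W(H)],\qquad m=3\min(1,\gamma). \label{decay}
\end{equation}

\section{The final state of the universe}

\subsection{The three possibilities}

We first show that $t_s=\infty$ if $H$ is bounded above. Suppose that
$t_s$ were finite. Then $a$ is bounded, $\rho$ is bounded above by
(\ref{cons}), and $\rho$ and $F$ are bounded away from zero by
(\ref{mono}). By (\ref{Fbound}), $F$ and $\dot F$ are bounded above. Since
$3H(\dot F+HF)\ge\kappa\rho$, also $H$ is bounded away from zero. The
solution thus stays in a compact part of the state space and can be
continued, a contradiction.

Next we show that $H$ has a limit in $[0,\infty]$. If not, $H$ passes
upwards infinitely often through some compact interval
$I\subset(0,\infty)$. By (\ref{split}), $L$ then decreases to a finite
limit $L_\infty$, and $W\le L_\infty$ on $I$. While $H\in I$, the quantity
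$D$ is bounded. So is $R$ from above, because $D\ge F-f_R(\bar R+1)$ when
$R\ge\bar R+1$. As $f_{RR}$ has a positive minimum on compact subsets of
$R>0$, we have $D\ge c(R-\bar R)^2$ for $R\ge\bar R$. Equations (\ref{R})
and (\ref{decay}) now yield
\begin{equation}
\dot H\le C\sqrt{L-W},\qquad \dot L\le-c\,(L-W)\qquad(H\in I).
\label{passage}
\end{equation}
If $W<L_\infty$ somewhere in $I$, we shrink $I$ so that $L-W\ge c$ on it,
and find $\dot H\le-C\dot L$. If instead $W\equiv L_\infty$ on $I$, then
$L>L_\infty$ at all times, since otherwise (\ref{passage}) would forbid
further passages, and we find $\dot H\le-C\,d\sqrt{L-L_\infty}/dt$. In
either case each passage lowers a bounded monotone quantity by a fixed
amount. This cannot happen infinitely often.

Suppose that the limit $H_\infty$ is finite and positive. Then
$N\to\infty$, and (\ref{decay}) forces $L\to W(H_\infty)$, that is,
$K,Q\to0$. Hence $R\to12H_\infty^2$, $\rho\to\rho_e(H_\infty)$ and
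$\Sigma\to0$. By (\ref{00}), $3H\dot F\to\Delta(H_\infty)$. As $F$
converges, $\Delta(H_\infty)=0$.

Suppose finally that $H\to\infty$. If $N\to\infty$, Eq.~(\ref{cons}) gives
$\rho\to\infty$. If $N$ is bounded, $\rho$ has a limit by (\ref{mono}).
Were it finite, (\ref{Fbound}) would give $F'\le F+C$. Then $F$ and $R$
would be bounded above, and so would $H$, as $(H^2)'\le R/3$. Thus
$\rho\to\infty$ in this case too. In view of (\ref{weff}) we have proved:

\medskip\noindent
{\bf Result 1.} {\it Under (A) and (B), every solution behaves in one of
three ways.

(i) $t_s=\infty$ and $H\to0$.

(ii) $t_s=\infty$, and the solution tends to a de Sitter state whose
Hubble parameter is a zero of $\Delta$.

(iii) There is a rip: $H\to\infty$, $\rho\to\infty$, $\Sigma/H^2\to0$, and
$w_{\rm eff}<-1$ at times arbitrarily close to $t_s$.}

\medskip\noindent
In particular there are no persistent oscillations, no recollapse, and no
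breakdown of the solution at a finite value of $H$.

\subsection{When the expansion cannot die out}

We now show that (i) is impossible if $\gamma\le1$ and $\Delta\ge0$ for
small $H$. Assume that $H\to0$. Near $H=0$ the function $W$ is
non-increasing, and $W(H)\le L_0$ along the solution, so $W(0^+)$ is
finite. Adding a constant to $L$ and $W$, we put $W(0^+)=0$. Then
$L\ge0$, and $W\le0$ at late times, to which we restrict ourselves.

Let $\xi=\max(0,1-\rho_e/\rho)$. Equation (\ref{cons}) implies
\begin{equation}
(\ln\rho)'\ge-3\gamma\xi . \label{lnrho}
\end{equation}
Both $H$ and $H_e(\rho)$ are bounded, and by (B) there is an $n\ge1$ with
$d\ln\Pi/d\ln H\le n$ below their common bound. For $\rho_e\le r\le\rho$
we then have
\[
\frac{H}{H_e(r)}\le\Big(\frac{\rho_e}{r}\Big)^{1/n}
\le1-\frac{r-\rho_e}{n\rho},
\]
and integration in (\ref{KQ}) gives
\begin{equation}
Q\ge\frac{\kappa\rho\,\xi^2}{nH}. \label{Qlow}
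\end{equation}
If $N$ were bounded, $\rho$ would stay away from zero by (\ref{mono}), and
$Q$ would diverge. But $Q\le L-W$ is bounded. Hence $N\to\infty$, and
$\rho\to0$ by (\ref{cons}).

Since $\gamma\le1$ we have $m=3\gamma$, and (\ref{decay}) becomes
\[
(a^{3\gamma}L)'\le-3\gamma\omega,\qquad \omega\equiv a^{3\gamma}|W(H)| .
\]
As $L\ge0$, it follows that $a^{3\gamma}L$ is bounded and that
$\int^\infty\omega\,dN<\infty$. Combining $Q\le L+|W|$ with (\ref{Qlow}),
we get
\begin{equation}
\xi^2\le\frac{CH(1+\omega)}{a^{3\gamma}\rho}. \label{xi}
\end{equation}
The denominator increases and $H\to0$. The mean value of $\xi^2$ over
$[0,N]$ therefore tends to zero, and so does that of $\xi$. By
(\ref{lnrho}), $\rho$ falls more slowly than any negative power of $a$; in
particular $\rho\ge ca^{-\gamma}$. Using this in (\ref{xi}) we find
$\xi\le C(1+\omega)a^{-\gamma}$, which is integrable over $N$. Then
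(\ref{lnrho}) keeps $\rho$ away from zero. This contradicts $\rho\to0$,
and (i) is excluded.

\subsection{The criterion}

If $\Delta>0$ everywhere and $\gamma\le1$, both (i) and (ii) are ruled
out. Conversely, a zero $H_1$ of $\Delta$ gives the exact de Sitter
solution $H=H_1$, $\rho=\rho_e(H_1)$. If $\Delta<0$ everywhere, $W$ is
increasing, and initial data with $K=Q=0$ give $W(H)\le W(H_0)$, so that
$H\le H_0$. This proves the first part of the next statement. The other
two parts follow from Result 1 and the bound $W(H)\le L_0$.

\medskip\noindent
{\bf Result 2.} {\it Assume (A) and (B).

(a) Let $0<\gamma\le1$. All solutions end in a rip if and only if
$\Delta(H)>0$ for all $H>0$. Every solution starting with $w_{\rm eff}>-1$
then crosses the barrier at some time before $t_s$.

(b) If $\Delta>0$ for $H>H_1>0$, every solution with $H_0>H_1$ and
$L_0<W(H_1)$ ends in a rip.

(c) If $W$ is unbounded above as $H\to\infty$, no solution ends in a rip.}

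\medskip\noindent
The data in (b) form an open set. It contains all points with $H_0>H_1$
and $K=Q=0$, and hence also data with $w_{\rm eff}>-1$.

As a check, consider Einstein's gravity, $f=R$, which is a limiting case of
(A). For $\Sigma=0$ the Friedmann equations reduce to
$\dot H=\frac12\gamma\Delta(H)$, and the criterion is evident. For
$\zeta=\tau\theta$ it becomes the condition of Ref.~\cite{bg},
\begin{equation}
\chi\equiv3\kappa\tau-\gamma>0. \label{chi}
\end{equation}

\section{The case of power laws}

We now choose
\begin{equation}
f=\epsilon R+f_0|R|^\alpha,\qquad \zeta=\tau\theta^s, \label{model}
\end{equation}
with $\epsilon=0$ or $1$, $f_0>0$, $\tau>0$, $\alpha>1$ and $s>-1$. The
model of Ref.~\cite{brevik06} has $\epsilon=0$ and $s=2\alpha-1$. We find
\begin{equation}
\Delta=\frac{\kappa\tau}{\gamma}(3H)^{s+1}-3\epsilon H^2
-\frac{2-\alpha}{4}f_0(12H^2)^\alpha . \label{Dpower}
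\end{equation}
With $A=6^{\alpha-1}\alpha f_0$, we introduce the variables
\begin{equation}
y=\frac{R}{6H^2},\quad z=|y|^{\alpha-1}{\rm sgn}\,y,\quad
u=\frac{\kappa\rho}{3AH^{2\alpha}},\quad
\lambda=\frac{3^{s+1}\kappa\tau}{A}H^{s+1-2\alpha},
\end{equation}
together with $\eta=\Sigma/(6H^2)$ and $\nu=\epsilon/(AH^{2\alpha-2})$.
Then $F=AH^{2\alpha-2}(z+\nu)$, so that $z>-\nu$. Equations
(\ref{R})--(\ref{cons}) become
\begin{align}
b&\equiv\dot H/H^2=y-2-\eta, \label{b}\\
z'&=u-z\,(5-4\alpha+\beta y)+(2\alpha-1)\eta z+\nu(\eta-1), \label{z}\\
u'&=\lambda-(3\gamma+2\alpha b)\,u, \label{u}
\end{align}
where $\beta=(\alpha-1)(2\alpha-1)/\alpha$. In a rip, $\eta$ and $\nu$
tend to zero.

{\it Rips occur in the model (\ref{model}) if and only if $\Delta>0$ for
large $H$.} Sufficiency is Result 2(b). If $\Delta<0$ for large $H$, then
$\Delta\le-cH^2$ there, and Result 2(c) applies. There remains the case
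$\Delta\equiv0$, in which (\ref{decay}) gives $K\le Ca^{-m}$. Now
\[
D=f_0(6H^2)^\alpha\,\big[2^\alpha-|y|^\alpha-\alpha z(2-y)\big],
\]
and the bracket has a quadratic zero at $y=2$ and increases to either side.
A rip would thus imply $|y-2|\le Ca^{-m/2}$ at late times. Since
$(\ln H)'\le y-2$, this would make $H$ bounded, a contradiction.

\subsection{An auxiliary system}

The different kinds of rip can be treated together. Let
$Z=|Y|^{\alpha-1}{\rm sgn}\,Y$, and suppose that $U>0$, $\liminf Y\ge0$ and
\begin{equation}
\begin{aligned}
dZ/dT&=U-g(Y)+o(1)(1+|Z|),\qquad g(Y)=Z(c_1+c_2Y),\\
dU/dT&=\lambda_0-(c_3+c_4Y)U+o(1)(1+U),
\end{aligned} \label{aux}
\end{equation}
with constants $c_2,c_4>0$ and $\lambda_0\ge0$, and with $c_1,c_3$ of any
sign. Here $T$ is a time variable along a solution with a rip, such that
$d\ln H/dT\le Y$.

Consider first
$M_1=U+c_4\frac{\alpha-1}{\alpha}|Y|^\alpha+(c_3-2)Z$, for which
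\[
\frac{dM_1}{dT}=\lambda_0-2U-(c_4Y+c_3-2)\,g(Y)+o(1)(1+U+|Y|^\alpha).
\]
The third term behaves as $-c_2c_4Y^{\alpha+1}$ for large $Y$, so that
$dM_1/dT\le C-M_1$ at late times. Hence $M_1$ is bounded above, and {\it $Y$
and $U$ are bounded}. Because $H\to\infty$, it follows that $T\to\infty$.

Let now $\lambda_0>0$. On $Y>\max(0,-c_1/c_2,-c_3/c_4)$ the product
$g(Y)(c_3+c_4Y)$ increases from $0$ to $\infty$. It takes the value
$\lambda_0$ at a single point $Y_*$ of this range; put $U_*=g(Y_*)>0$. At
late times $dU/dT\ge\lambda_0/2-CU$, so $U$ stays away from zero. We use a
function of Volterra's type,
\[
M_2=U-U_*\ln U+c_4\int_{Z_*}^Z(Y-Y_*)\,dZ ,
\]
which has its only minimum at $(Y_*,U_*)$. From (\ref{aux}),
\begin{equation}
\frac{dM_2}{dT}=-\frac{\lambda_0(U-U_*)^2}{UU_*}
-c_4(Y-Y_*)\,[g(Y)-U_*]+o(1). \label{M2}
\end{equation}
For $Y>0$ the function $g$ increases wherever it is positive. Therefore
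$g(Y)-U_*$ has the sign of $Y-Y_*$ for $Y\ge0$, and by continuity for small
negative $Y$ as well. Outside any given neighbourhood of $(Y_*,U_*)$, the
right hand side of (\ref{M2}) is thus eventually less than a negative
constant. Consequently $M_2$ tends to its minimum, and
\begin{equation}
(Y,U)\to(Y_*,U_*)\qquad(\lambda_0>0). \label{conv}
\end{equation}

In the next three subsections we consider an arbitrary solution that ends
in a rip.

\subsection{The exponent $s=2\alpha-1$}

Here $\lambda$ is constant. Equations (\ref{z}) and (\ref{u}) have the form
(\ref{aux}), with $(Y,U,T)=(y,u,N)$ and
$(c_1,c_2,c_3,c_4)=(5-4\alpha,\beta,3\gamma-4\alpha,2\alpha)$. By
(\ref{conv}), $b\to B=Y_*-2$, where $B$ is the one root of
\begin{equation}
(B+2)^{\alpha-1}(3\gamma+2\alpha B)
\big[2-\alpha+(\alpha-1)(2\alpha-1)B\big]
=\frac{6\kappa\tau}{f_0}\Big(\frac32\Big)^\alpha \label{B}
\end{equation}
for which $B+2$ and the other two factors are positive. When multiplied
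out, this is Eq.~(39) of Ref.~\cite{brevik06}. The factorized form shows
that there is at most one positive root, and that it exists exactly when
\begin{equation}
\tau>\tau_c\equiv\frac{\gamma(2-\alpha)f_0}{4\kappa}
\Big(\frac43\Big)^\alpha . \label{tauc}
\end{equation}
This is also the condition for (\ref{Dpower}) to be positive at large $H$,
so $B>0$ in every rip. Since $d(1/H)/dt=-b$, the time $t_s$ is finite, and
\begin{equation}
H\simeq\frac{1}{B(t_s-t)},\qquad a\to\infty . \label{bigrip}
\end{equation}

For $\epsilon=0$ and $\tau>\tau_c$, the function $\Delta$ is positive for
all $H$. If $\gamma\le1$, Result 2(a) then shows that {\it every} solution
obeys (\ref{bigrip}), with the same limits of $\dot H/H^2$ and
$\rho/H^{2\alpha}$. In this sense (\ref{ansatz}) is a global attractor.

\subsection{Stronger viscosity, $s>2\alpha-1$}

Now $\lambda\to\infty$. We put $\mu=\lambda^{1/(\alpha+1)}\propto H^k$,
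where $k=(s+1-2\alpha)/(\alpha+1)$, and rescale:
\[
y=\mu Y,\qquad u=\mu^\alpha U,\qquad dT=\mu\,dN .
\]
Using $\mu'=kb\mu$ and $b/\mu=Y+o(1)$ in (\ref{z}) and (\ref{u}), we again
arrive at (\ref{aux}), this time with
\[
\lambda_0=1,\quad c_1=c_3=0,\quad c_2=\beta+(\alpha-1)k,\quad
c_4=\alpha(2+k).
\]
Thus $Y\to Y_*=(c_2c_4)^{-1/(\alpha+1)}$, and
$\dot H\simeq Y_*\mu H^2\propto H^{2+k}$. Integration gives
\begin{equation}
H\simeq C\,(t_s-t)^{-(\alpha+1)/(s+2-\alpha)} . \label{typeIII}
\end{equation}
This is integrable at $t_s$, so $a$ stays finite. The density diverges, and
so does $\Pi/\rho=\mu/(3U)$. The singularity is of type III.

\subsection{Weaker viscosity, $s<2\alpha-1$}

According to (\ref{Dpower}), a rip now requires $\alpha\ge2$. We have the
system of Sec.~4.2 with $\lambda_0=0$, so $y$ and $u$ are bounded and
$N\to\infty$. The function $g(y)=z(5-4\alpha+\beta y)$ is negative for
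$0<y<2+B_v$ and positive for larger $y$, where
\begin{equation}
B_v=\frac{\alpha-2}{(\alpha-1)(2\alpha-1)}\ge0 . \label{Bv}
\end{equation}
As $H\to\infty$, there are arbitrarily late times at which $y>2$. By
(\ref{z}), $z'\ge-g(y)+o(1)$. At late times $y$ therefore cannot come down
through $y=1$, and $\liminf y\ge2+B_v$. Then $\liminf b\ge0$, and
(\ref{u}) gives $u\to0$. Equation (\ref{z}) reduces to $z'=-g(y)+o(1)$,
whence $b\to B_v$.

For $\alpha>2$ this is a Big Rip of the form (\ref{bigrip}), at the rate
$B_v$ known from the vacuum theory \cite{carloni}. For $\alpha=2$ we have
$b\to0$, and a finer analysis is needed.

\section{The case $\alpha=2$}

Let $f=\epsilon R+f_0R^2$ and $s<3$, and consider a solution with a rip.
The last term in (\ref{Dpower}) is absent, and since $\Delta$ is positive
for large $H$, we have $\Delta\simeq\Delta_1H^{s+1}$ with $\Delta_1>0$.
Equation (\ref{cons}) can be written as
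\begin{equation}
(\rho/\rho_e)'=3\gamma-[3\gamma+(s+1)b]\,\rho/\rho_e . \label{ratio}
\end{equation}
As $b\to0$, it gives $\rho/\rho_e\to1$, so that
$\kappa\rho-3\epsilon H^2\simeq\Delta_1H^{s+1}$. In terms of
$q=R/6-2H^2=\dot H+\Sigma/6$, Eq.~(\ref{00}) reads
\begin{equation}
q'=\frac{\kappa\rho-3\epsilon H^2}{36f_0H^2}-\Big(4-\frac y2\Big)q
+\Big(\frac23+\frac{F}{72f_0H^2}\Big)\Sigma .
\end{equation}
Here $y\to2$ and $F/H^2$ is bounded. Moreover $H$ grows more slowly than
any positive power of $a$, so $\Sigma H^{1-s}\to0$ by (\ref{mono}). The
quantity $x=qH^{1-s}$ therefore satisfies
$x'=\Delta_1/(36f_0)-[3+o(1)]x+o(1)$, and tends to $\Delta_1/(108f_0)$.
We conclude that
\begin{equation}
\dot H\simeq\frac{\Delta(H)}{108f_0H^2}\simeq
\frac{\Delta_1}{108f_0}H^{s-1}. \label{slow}
\end{equation}
For $s\le2$ this means $t_s=\infty$, a Little Rip. For $2<s<3$ we get
$H\simeq C(t_s-t)^{-1/(s-2)}$ and $a\to\infty$, a singularity of type I.

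The theory with $\epsilon=1$ is Starobinsky's \cite{starobinsky}. It has
the same function $\Delta$ as Einstein's gravity, and hence the same
threshold for a rip. The $R^2$ term changes the time scale. Thus for
$\zeta=\tau\theta$, $\chi>0$ and $\gamma\le1$, the Big Rip of
Ref.~\cite{bg} is replaced, for all initial data, by a Little Rip with
\begin{equation}
\dot H\to\frac{\chi}{36\gamma f_0}.
\end{equation}
That an $R^2$ term may avert a future singularity was proposed in
Ref.~\cite{abdalla}. For a viscous fluid, Result 1 and
Eqs.~(\ref{bigrip}), (\ref{typeIII}) and (\ref{slow}) give the exact range
of this mechanism: {\it in the theory $R+f_0R^2$, all solutions have
$t_s=\infty$ if and only if $s\le2$.}

\section{Remarks on the general picture}

In all the rips of Secs.~4 and 5 we found $\dot H>0$ at late times. By
(\ref{cons}), $\rho_e-\rho$ can then pass through zero only upwards. It is
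positive at arbitrarily late times by Result 1, and so it eventually
remains positive. Collecting this with Results 1 and 2 and Sec.~3.2, and
reading off the signs of (\ref{Dpower}), we obtain:

\medskip\noindent
{\bf Result 3.} {\it In the model (\ref{model}) with $\gamma>0$, rips occur
if and only if $\Delta>0$ for large $H$. In each of them $w_{\rm eff}<-1$
from some time on, and the rate is given by (\ref{bigrip}),
(\ref{typeIII}) or (\ref{slow}). For $f=f_0R^\alpha$ and $0<\gamma\le1$,
the final state of every solution is the one shown in the table.}

\begin{center}
\begin{tabular}{lll}
\hline
Gravity & Viscosity & Final state\\
\hline
$1<\alpha<2$ & $s<2\alpha-1$ & de Sitter\\
 & $s=2\alpha-1$, $\tau<\tau_c$ & $H\to0$\\
 & $s=2\alpha-1$, $\tau=\tau_c$ & de Sitter\\
 & $s=2\alpha-1$, $\tau>\tau_c$ & Big Rip, $B$ from (\ref{B})\\
 & $s>2\alpha-1$ & type III, de Sitter, or $H\to0$\\
\hline
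$\alpha=2$ & $s\le2$ & Little Rip\\
 & $2<s<3$ & type I, rate (\ref{slow})\\
 & $s=3$ & Big Rip, $B$ from (\ref{B})\\
 & $s>3$ & type III\\
\hline
$\alpha>2$ & $s<2\alpha-1$ & Big Rip, $B=B_v$\\
 & $s=2\alpha-1$ & Big Rip, $B$ from (\ref{B})\\
 & $s>2\alpha-1$ & type III\\
\hline
\end{tabular}
\end{center}

Only in the fifth line does the kind of final state depend on the initial
data. There $W$ has a maximum at the single zero $H_1$ of $\Delta$. Data
with $L_0<W(H_1)$ lead to the singularity if $H_0>H_1$, and to $H\to0$ if
$H_0<H_1$.

The criterion is just as easy to apply when several scales are present.
Take $f=R+f_0R^2-2\Lambda$ and $\zeta=\zeta_0+\tau\theta$, with
$\Lambda\ge0$, $\zeta_0>0$ and $0<\gamma\le1$. Then
$\Delta=\Lambda+3(\kappa\zeta_0H+\chi H^2)/\gamma$. All solutions end in a
rip if $\chi\ge0$, and all tend to the same de Sitter state if $\chi<0$.

Convexity of $f$ is essential for the attractor property. For
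$0<\alpha<1$, $\epsilon=\Sigma=0$ and $s=2\alpha-1$, Eqs.~(\ref{z}) and
(\ref{u}) still hold for $y>0$. At a fixed point their Jacobian determinant
is $(dy/dz)(d\lambda/dB)$, where $\lambda(B)$ is determined by (\ref{B}).
Now $dy/dz<0$, so any solution (\ref{ansatz}) with $d\tau/dB>0$ is a saddle.

Let us also state what has not been shown. The restriction $\gamma\le1$,
which includes quintessence and dust, was used only in Sec.~3.2; we do not
know whether it can be dropped. For a general $f$ we have proved that the
fluid is phantom at arbitrarily late times in a rip, but permanence of the
crossing only for the models (\ref{model}). Lastly, the treatment assumes
first order (Eckart) viscosity and a flat, homogeneous universe. Numerical
work in Einstein's gravity indicates that large inhomogeneities can prevent
a Big Rip \cite{simpson}.

\section{Summary}

The analysis rests on the quantity $L$ in Eq.~(\ref{L}), which decreases
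for every Lagrangian and viscosity law satisfying (A) and (B). It leaves
three possible final states, and reduces the question of a rip to the sign
of the function $\Delta$ in Eq.~(\ref{Delta}). A quintessence fluid is
driven through the $w=-1$ barrier into a rip from all initial data, with
any amount of shear, exactly when $\Delta$ is positive throughout.

In $R^\alpha$ gravity with $\alpha>1$, the solution of
Ref.~\cite{brevik06} is then the global attractor above the threshold
(\ref{tauc}). Its exponent $s=2\alpha-1$ is the largest one compatible
with a Big Rip, since a stronger viscosity gives type III singularities.
A weaker viscosity gives de Sitter space for $\alpha<2$, and still a rip
for $\alpha\ge2$. It would be interesting to know whether a quantity like
$L$ exists in the causal Israel--Stewart theory, or in the presence of
spatial curvature.

\end{document}
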